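\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Aeq}{A_{\mathrm{eq}}}
\newcommand{\teq}{\tau_{\mathrm{eq}}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\title[A short proof for the second eigenvalue on two-tori]
{A short proof of the Kao--Lai--Osting conjecture for the second
eigenvalue on two-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50; Secondary 35P15, 53C42}
\keywords{Laplace eigenvalues, tori, folding, conformal area}

\begin{document}
\begin{abstract}
We give a short proof of Pigazzini's theorem that every smooth metric
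on the two-torus satisfies
\[
 \lambda_2\cdot\Area<\frac{8\pi^2}{\sqrt3}+8\pi ,
\]
that this constant is optimal, and that the conformal classes of any
maximizing sequence converge to the equilateral class. The two pieces of
a folded torus are estimated separately, in terms of the fraction of the
torus that each occupies. One estimate comes from a chord inequality and
the other from comparison with the Clifford torus. Every computation can
be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For a smooth metric $g$ on a closed connected surface $\Sigma$, let
$0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots$ be the Laplace
spectrum, listed with multiplicities. Put
\[
 \bar\lambda_k(g)=\lambda_k(g)\Area(\Sigma,g),\qquad
 \Lambda_k(\Sigma,\mathcal C)=\sup_{g\in\mathcal C}\bar\lambda_k(g),\qquad
 \Lambda_k(\Sigma)=\sup_{\mathcal C}\Lambda_k(\Sigma,\mathcal C),
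\]
where $\mathcal C$ runs over the conformal classes of $\Sigma$.

The values $\Lambda_1(S^2)=8\pi$, $\Lambda_1(\mathbb{RP}^2)=12\pi$ and
$\Lambda_1(T^2)=8\pi^2/\sqrt3$ are due to Hersch~\cite{Hersch}, Li and
Yau~\cite{LiYau}, and Nadirashvili~\cite{N96}. On the sphere and the
projective plane, each further eigenvalue adds exactly $8\pi$, the
contribution of one spherical bubble \cite{N02,Petrides,KNPP,Karpukhin}.
Numerical experiments led Kao, Lai and Osting~\cite{KLO} to predict the
same pattern on the torus:
\[
 \Lambda_k(T^2)=\frac{8\pi^2}{\sqrt3}+8\pi(k-1).
\]
The inequality $\ge$ is a case of a theorem of Colbois and
El Soufi~\cite{CE}.

For $k=2$, upper bounds come from Nadirashvili's folding
method~\cite{N02}. Karpukhin and Stern~\cite{KS} and Eddaoudi and
Girouard~\cite{EG} used it to bound $\Lambda_2(\Sigma,\mathcal C)$ by
four times the conformal area. Kang~\cite{Kang25} obtained the
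conjectured bound for tori of modulus $a+ib$ with $b\ge1.76$.
Pigazzini~\cite{Pigazzini} then settled the case $k=2$, by means of a
sharp inequality for a truncated conformal area. The proof of that
inequality runs through sixteen parameter ranges and uses positivity
certificates produced by computer algebra. More recently,
Kang~\cite{Kang26} proved, among other bounds,
\begin{equation}\label{eq:kang}
 \Lambda_2(T^2,\mathcal C)\le
 \min\Bigl\{\frac{2\pi^2(1+a^2+b^2)}b+8\pi,\ 16\pi+\frac{2\pi^2}b\Bigr\}.
\end{equation}
This determines $\Lambda_2$ on the whole arc $a^2+b^2=1$ and gives a
second route to Pigazzini's theorem. The second bound in \eqref{eq:kang}
has a short proof. Near the equilateral class one needs the first, whose
proof combines truncated estimates on the Clifford torus with a family
of reparametrizations that reduce distortion where a conformal factor
concentrates.

Our purpose is to prove the theorem without truncation or
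reparametrization. Write
\[
 \Aeq=\frac{4\pi^2}{\sqrt3},\qquad C_*=2\Aeq+8\pi,\qquad
 \teq=\frac12+\frac{\sqrt3}2\,i .
\]
The equilateral class is the one with modulus $\teq$. Conformal classes
that differ by a diffeomorphism are regarded as equal.

\begin{theorem}[Pigazzini~\cite{Pigazzini}]\label{thm:main}\leavevmode
\begin{enumerate}
\item Every smooth metric $g$ on $T^2$ satisfies $\bar\lambda_2(g)<C_*$.
\item There are metrics $g_j$ in the equilateral class, forming one
round spherical bubble, with $\bar\lambda_2(g_j)\to C_*$. Hence
$\Lambda_2(T^2)=C_*$.
\item If $\mathcal V$ is a neighbourhood of the equilateral class in
moduli space, then
$\sup_{\mathcal C\notin\mathcal V}\Lambda_2(T^2,\mathcal C)<C_*$.
Thus only the equilateral class has $\Lambda_2(T^2,\mathcal C)=C_*$, and
$\bar\lambda_2(g_j)\to C_*$ forces $[g_j]$ to converge to that class.
\end{enumerate}
\end{theorem}

For $b\ge1$ the second bound in \eqref{eq:kang} suffices, and we reprove
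it in Section~\ref{sec:exterior}. For $b\le1$ we fold, as
in~\cite{Pigazzini}, the homogeneous conformal embedding
$F:T^2\to S^5$ studied in~\cite{MontielRos,Bryant}. Its area $A$ is at
most $\Aeq$. For a measurable set $S\subset T^2$, let $I(\xi,S)$ be the
area of the image of $F(S)$ under the M\"obius transformation with
parameter $\xi\in B^6$. Formulas are given in Section~\ref{sec:notation}.

\begin{theorem}[Areas of complementary pieces]\label{thm:pieces}
Let $b\le1$. For every measurable $S\subset T^2$ and all
$\xi,\zeta\in B^6$,
\[
 I(\xi,S)+I(\zeta,S^c)<\Aeq+4\pi-\tfrac45(\Aeq-A).
\]
\end{theorem}

\subsection*{The role of the partition}
The left side above is the energy of a folded map. Suppose that the
smaller piece $S$ occupies a fraction $\eps\le1/3$ of the torus. We show
that
\[
 I(\xi,S)<4\pi+\tfrac35\eps\Aeq,\qquad
 I(\zeta,S^c)\le A-\tfrac35\eps A .
\]
In the equilateral class, whatever the small piece gains over a round
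sphere is therefore lost by the large piece. Neither slope has to be
optimal, which is why crude arguments suffice. When
$1/3\le\eps\le1/2$, the pieces have areas at most $\frac34A$ and
$\frac45A$, and this is already enough.

The division by measure and these estimates are the contribution of this
note. Several tools are borrowed. The chord inequality of
Lemma~\ref{lem:chord} is Pigazzini's; we derive it from one algebraic
identity. Radial comparison and reduction to two angles by convexity also
occur in~\cite{Pigazzini}, in other forms. The integral over the Clifford
torus was computed by Bryant~\cite{Bryant}, and our bound for it is found
in \cite{Pigazzini,Kang26}. Jensen's inequality is used
in~\cite{Kang26} to bound the overlap of two conformal factors from
below. We prove everything that we need from these papers. We do not
recover the truncated-area inequality of~\cite{Pigazzini} or the first
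bound in~\eqref{eq:kang}.

\section{Organization and notation}\label{sec:notation}

By uniformization we may assume that $g$ is conformal to $dx^2+dy^2$ on
\[
 T^2=\R^2/\langle(2\pi,0),(2\pi a,2\pi b)\rangle,\qquad
 0\le a\le\tfrac12,\quad b\ge\sqrt{1-a^2}.
\]
The modulus is $\tau=a+ib$. Distances, gradients and unmarked integrals
on $T^2$ refer to this flat metric, and $d\mu=dx\,dy/(4\pi^2b)$ is its
probability measure. Define
\begin{gather*}
 \theta_1=y/b,\qquad \theta_2=x-ay/b,\qquad \theta_3=-\theta_1-\theta_2,\\
 \rho_1=b^2-a(1-a),\qquad \rho_2=1-a,\qquad \rho_3=a,\qquad
 D=\rho_1+\rho_2+\rho_3 .
\end{gather*}
Any two of the $\theta_j$ identify $(T^2,\mu)$ with
$(\R/2\pi\mathbb Z)^2$ and its uniform measure. We have
$\rho_1\ge\rho_2\ge\rho_3\ge0$, $\rho_2+\rho_3=1$ and
$\sum\rho_j\,d\theta_j^2=dx^2+dy^2$. Hence
\[
 X=\bigl(\sqrt{\rho_j}\,e^{i\theta_j}\bigr)_{j=1}^3:
 T^2\to\mathbb C^3=\R^6
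\]
is an isometric embedding, and the fundamental embedding $F=X/\sqrt D$
maps $T^2$ conformally into $S^5$. Since $D=\sqrt3\,b+|\tau-\teq|^2$, the
area of $F$ is
\begin{equation}\label{eq:area}
 A=\frac{4\pi^2b}D=\Aeq\Bigl(1-\frac{|\tau-\teq|^2}D\Bigr).
\end{equation}
If $b\le1$, then $\rho_1\le1$, so that $D\le2$ and $\rho_j/D\le1/2$ for
each $j$.

For $\xi$ in the open unit ball $B^{n+1}$ and $Y\in S^n$, put
\[
 M_\xi(Y)=\frac{\xi+Y^\parallel+\sqrt{1-|\xi|^2}\,Y^\perp}{1+\xi\cdot Y},
 \qquad
 \chi_\xi(Y)=\frac{\sqrt{1-|\xi|^2}}{1+\xi\cdot Y},
\]
where $Y^\parallel$ and $Y^\perp$ are the components of $Y$ parallel and
orthogonal to $\xi$. The map $M_\xi$ is conformal with factor $\chi_\xi$.
Every conformal diffeomorphism of $S^n$, $n\ge2$, is some $M_\xi$
followed by an orthogonal map. The quantity in Theorem~\ref{thm:pieces}
is
\[
 I(\xi,S)=\frac1D\int_S\chi_\xi(F)^2=A\int_S\chi_\xi(F)^2\,d\mu .
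\]

After the folding argument of Section~\ref{sec:folding}, the upper bound
splits into three cases. In the table, $\eps$ is the $\mu$-measure of the
smaller piece.
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Range & Estimates\\
\midrule
$b\le1$, \ $0\le\eps\le1/3$ &
 Propositions~\ref{prop:small} and~\ref{prop:large}(1)\\
$b\le1$, \ $1/3\le\eps\le1/2$ & Proposition~\ref{prop:large}\\
$b\ge1$ & Proposition~\ref{prop:cut}\\
\bottomrule
\end{tabular}
\end{center}

\section{The folding implication with a weight}\label{sec:folding}

Fix a first eigenfunction $u_1$ of $g$ and set
\[
 Q(f)=\int|df|^2-\lambda_2(g)\int f^2\,dA_g .
\]
The Dirichlet integral is conformally invariant, so $Q(f)\ge0$ whenever
$f$ is orthogonal to $1$ and $u_1$ in $L^2(dA_g)$. The next lemma is the
usual folding argument \cite{N02,Petrides,EG,Kang25}, with a cutoff
inserted for use in Section~\ref{sec:exterior}. It rests on two known
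facts.
\begin{itemize}
\item[(H)] For each nonzero finite Borel measure $\nu$ on $S^n$ without
atoms, there is a unique $\xi\in B^{n+1}$ with $\int M_\xi\,d\nu=0$. It
depends continuously on $\nu$ under weak convergence
(\cite{Hersch}, \cite[Corollary~5]{Laugesen}).
\item[(P)] Let $R_p$ be the reflection in $p^\perp$. A continuous map
$H:S^n\to S^n$ with $H(-p)=R_pH(p)$ for all $p$ has nonzero
degree~\cite{Petrides}.
\end{itemize}

\begin{lemma}[Weighted folding]\label{lem:fold}
Let $\eta\ge0$ be Lipschitz on $T^2$, with $\Omega=\{\eta>0\}$ nonempty.
Let $Y:\Omega\to S^n$, $n\ge2$, be smooth and injective with bounded
differential. Then there are a measurable set $S\subset\Omega$ and
$\xi,\zeta\in B^{n+1}$ such that
\[
 -Q(\eta)\le\int_S\eta^2\chi_\xi(Y)^2|dY|^2
 +\int_{\Omega\setminus S}\eta^2\chi_\zeta(Y)^2|dY|^2 .
\]
\end{lemma}

\begin{proof}
For $0<|p|\le1$, let $f_p:S^n\to S^n$ be the identity on the cap
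$\{v:v\cdot p/|p|\le1-|p|\}$ and, outside it, the conformal reflection in
the boundary of the cap. Let $f_0$ be the identity. If $p_j\to p$, then a
subsequence of $f_{p_j}$ converges to $f_p$ at all but at most one point.
Also, $f_p$ is at most two-to-one. The push-forward of $\eta\,dA_g$ by
$f_p\circ Y$ therefore has no atoms and is weakly continuous in $p$.

By (H), there is a unique $\xi(p)$, continuous in $p$, for which
$G_p=M_{\xi(p)}\circ f_p\circ Y$ satisfies $\int\eta G_p\,dA_g=0$. The
map $H(p)=\int\eta G_pu_1\,dA_g$ is then continuous on the closed ball.
For $|p|=1$ we have $f_{-p}=R_pf_p$. Since $M_{R_p\xi}R_p=R_pM_\xi$,
uniqueness gives $G_{-p}=R_pG_p$, and so $H(-p)=R_pH(p)$. If $H$ had no
zero, the restriction of $H/|H|$ to $S^n$ would have degree zero,
contradicting (P).

Take $G=G_p$ with $H(p)=0$. The coordinates of $\eta G$, extended by
zero, are Lipschitz and orthogonal to $1$ and $u_1$. As $|G|=1$,
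\[
 0\le\sum_iQ(\eta G_i)=Q(\eta)+\int_\Omega\eta^2|dG|^2 .
\]
Let $S$ be the preimage of the cap under $Y$, or $S=\Omega$ if $p=0$. On
each of $S$ and $\Omega\setminus S$, the map $G$ is $Y$ followed by a
conformal diffeomorphism. The differentials of two locally Lipschitz maps
agree almost everywhere on the set where the maps agree. The lemma
follows.
\end{proof}

Take $\eta=1$ and $Y=F$, for which $|dF|^2=2/D$. We obtain $S,\xi,\zeta$
with
\begin{equation}\label{eq:fold}
 \bar\lambda_2(g)\le2\bigl(I(\xi,S)+I(\zeta,S^c)\bigr).
\end{equation}

\section{The fundamental embeddings and small sets}\label{sec:small}

\subsection{The normal-chord estimate}
Given $z_0\in T^2$, put $\sigma=\frac12|X-X(z_0)|^2$. Let $N$ be the
component of $X-X(z_0)$ orthogonal in $\R^6$ to the tangent plane at
$z_0$. The following Euclidean form of the chord estimate
of~\cite{Pigazzini} says that $X(T^2)$ has reach at least one in the
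sense of Federer~\cite{Federer}.

\begin{lemma}\label{lem:chord}
We have $|N|\le\sigma$ on $T^2$.
\end{lemma}

\begin{proof}
Translations of $T^2$ act on $X$ by unitary maps, so we may take $z_0=0$.
Put $c_j=1-\cos\theta_j$ and $s=\sum\sin\theta_j$. Then
$\sigma=\sum\rho_jc_j$. The tangent plane consists of the vectors
$(i\sqrt{\rho_j}\,t_j)_j$ with $t\in\R^3$ and $\sum t_j=0$. Subtracting
from $X-X(0)$ the tangent vector given by
$t=(\sin\theta_1,\ \sin\theta_2-\rho_3s,\ \sin\theta_3-\rho_2s)$, we get
\[
 |N|^2\le\sum\rho_jc_j^2+\rho_2\rho_3s^2 .
\]
We have $\sin^2\theta_j=2c_j-c_j^2$. Because $\sum\theta_j=0$, we also
have $\sin\theta_1\sin\theta_2=c_1c_2-c_1-c_2+c_3$, and cyclically.
Hence $s^2=2\sum_{j<k}c_jc_k-\sum c_j^2$. Expanding and using
$\rho_2+\rho_3=1$ gives
\begin{multline*}
 \sigma^2-\sum\rho_jc_j^2-\rho_2\rho_3s^2\\
 =c_1\bigl[(\rho_1-\rho_2)(\rho_1-\rho_3)c_1
 +2\rho_2(\rho_1-\rho_3)c_2+2\rho_3(\rho_1-\rho_2)c_3\bigr].
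\end{multline*}
Every term on the right is nonnegative.
\end{proof}

\subsection{A radial comparison for the conformal factor}

\begin{lemma}\label{lem:radial}
Let $\xi\in B^6$ and $\ell=\sqrt D/\chi_\xi(F)$. There are $z_0\in T^2$
and $0<\alpha\le1$ such that
\[
 \ell(z)\ge L\bigl(\min\{\dist(z,z_0),\pi\}\bigr),\qquad
 L(t)=\alpha\cos^2\frac t2+\frac1\alpha\sin^2\frac t2 .
\]
\end{lemma}

\begin{proof}
With $P=-\sqrt D\,\xi$ and $h=\sqrt{D(1-|\xi|^2)}$, we have
$\ell=(h^2+|X-P|^2)/(2h)$. Let $\alpha$ be the minimum of $\ell$,
attained at $z_0$. If $\alpha\ge1$, the assertion holds with $1$ in place
of $\alpha$. Assume $\alpha<1$.

The vector $P-X(z_0)$ is normal at $z_0$; call its length $m$. By
Lemma~\ref{lem:chord}, $|X-P|^2\ge m^2+2(1-m)\sigma$. Thus
\[
 \ell\ge\alpha+(\alpha'-\alpha)\frac\sigma2,\qquad
 \alpha=\frac{h^2+m^2}{2h},\quad \alpha'=\frac{h^2+(2-m)^2}{2h}.
\]
By Cauchy--Schwarz, $4h^2\alpha\alpha'\ge\bigl(h(2-m)+mh\bigr)^2=4h^2$.
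Consequently $\ell\ge\alpha+(\alpha^{-1}-\alpha)\sigma/2$.

It remains to prove $\sigma(z)\ge1-\cos\min\{\dist(z,z_0),\pi\}$. This is
clear if $z=z_0$ or $\sigma(z)\ge2$. On $\{0<\sigma<2\}$, apply
Lemma~\ref{lem:chord} with the roles of $z$ and $z_0$ exchanged. The
vector $X(z)-X(z_0)$ has squared length $2\sigma$, its tangential part at
$z$ is $\nabla\sigma$, and its normal part at $z$ has length at most
$\sigma$. Hence $|\nabla\sigma|^2\ge2\sigma-\sigma^2$, which means that
$\psi=\arccos(1-\sigma)$ satisfies $|\nabla\psi|\ge1$. The flow line of
$-\nabla\psi/|\nabla\psi|^2$ from $z$ lowers $\psi$ at unit rate and has
speed at most one. In time $\psi(z)$ it converges to $z_0$, the only zero
of $\sigma$. Therefore $\dist(z,z_0)\le\psi(z)$, as required.
\end{proof}

\begin{proposition}[Small sets]\label{prop:small}
If $b\le1$ and $\mu(S)=\eps\le1/3$, then
$I(\xi,S)<4\pi+\frac35\eps\Aeq$ for every $\xi\in B^6$.
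\end{proposition}

\begin{proof}
We may assume $\eps>0$. Write the flat area of $S$ as
$4\pi^2b\eps=\pi r^2$. Then $r^2\le4\pi/3$, so $r<r_0:=2.05$. Lift $S$ to
the Dirichlet fundamental domain in $\R^2$ centred at the point $z_0$ of
Lemma~\ref{lem:radial}. Among planar sets of given area, a centred disc
maximizes the integral of a nonincreasing radial function. Since $L$ is
nondecreasing on $[0,\pi]$,
\[
 I(\xi,S)=\int_S\ell^{-2}\le2\pi\int_0^r\frac{t\,dt}{L(t)^2}.
\]
Split $t=\sin t+(t-\sin t)$. The first part contributes at most the area
of a round sphere, because
$\int_0^\pi L^{-2}\sin t\,dt=2/(L(0)L(\pi))=2$. For the second part,
AM--GM gives $L(t)\ge\sin t$, and hence $L(t)\ge L(\pi/2)\ge1$ for
$t\ge\pi/2$. Thus
\[
 I(\xi,S)\le4\pi+2\pi\int_0^re(t)\,dt,\qquad
 e(t)=\begin{cases}(t-\sin t)/\sin^2t,&0<t\le\pi/2,\\
 t-\sin t,&\pi/2\le t\le\pi.\end{cases}
\]

The continuous function $e(t)/t$ is increasing. On the first interval it
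is the product of $t/\sin t$ and $(t/\sin t-1)/t^2$, whose Taylor
coefficients are nonnegative. On the second it is $1-\sin t/t$. It
follows that $r^{-2}\int_0^re$ increases with $r$. On the first interval
$e$ has the primitive $\log(1+\cos t)-t\cot t$, so
\begin{align*}
 \int_0^{r_0}e&=(1-\log2)+\frac{r_0^2}2-\frac{\pi^2}8+\cos r_0\\
 &<0.31+2.102-1.233-0.46<0.72<\frac6{35}\,r_0^2 .
\end{align*}
Here $-\cos r_0>\sin0.479>0.479-0.479^3/6>0.46$. Finally,
$\pi r^2\le\sqrt3\,\eps\Aeq$ and $4\sqrt3<7$ give
\[
 I(\xi,S)-4\pi\le\frac{12}{35}\,\pi r^2
 \le\frac{12\sqrt3}{35}\,\eps\Aeq<\frac35\,\eps\Aeq.\qedhere
\]
\end{proof}

\section{A Clifford majorant and large sets}\label{sec:large}

\begin{lemma}[Clifford majorant]\label{lem:clifford}
Let $b\le1$, $\beta=|\xi|$ and $\mu(S)=1-\eps$. Then
\begin{equation}\label{eq:clifford}
 \frac{I(\xi,S)}A\le\sqrt{1-\frac{\beta^2}2}
 -\frac{\eps(1-\beta^2)}{\bigl(1+\beta/\sqrt{8\eps}\bigr)^2},
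\end{equation}
where the last term is omitted if $\eps=0$.
\end{lemma}

\begin{proof}
\emph{Reduction to two angles.}
Write $\xi=(|\xi_j|e^{i\varphi_j})_j\in\mathbb C^3$, and for $v\in\R^3$
put $q_v=\sum v_j\cos(\theta_j-\varphi_j)$. Then $\xi\cdot F=q_{v^*}$
with $v_j^*=|\xi_j|\sqrt{\rho_j/D}$. The numbers $\rho_j/D$ have sum one
and are at most $1/2$. So for every $p\in\R^3$,
\[
 (v^*\cdot p)^2\le\beta^2\sum\frac{\rho_j}Dp_j^2
 \le\frac{\beta^2}2\max_{j\ne k}(p_j^2+p_k^2).
\]
The right side is the squared support function of the union of the three
circles $\{v_j=0,\ |v|^2=\beta^2/2\}$. Hence $v^*$ lies in their convex
hull. On that hull $|q_v|\le\beta<1$, and
$v\mapsto\int_S(1+q_v)^{-2}d\mu$ is convex. It therefore suffices to
bound $(1-\beta^2)\int_S(1+q)^{-2}d\mu$ when
\[
 q=v_1\cos U+v_2\cos V,\qquad v_1^2+v_2^2=\beta^2/2,
\]
with $U,V$ independent uniform angles. Such a $q$ is a height function of
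the Clifford torus.

\emph{The whole torus.}
For $|k|<w$, the means over $\vartheta$ of $(w-k\cos\vartheta)^{-1}$ and
$(w-k\cos\vartheta)^{-2}$ are $(w^2-k^2)^{-1/2}$ and $w(w^2-k^2)^{-3/2}$.
Take $w=1-\beta^2/2$ and $k=2v_1v_2$. Then $|k|\le\beta^2/2$, so
$w^2-k^2\ge1-\beta^2$. For fixed $\vartheta=U-V$, the function $q$ is a
cosine in $V$ of squared amplitude $\beta^2/2+k\cos\vartheta$. Averaging
in $V$ and then applying Cauchy--Schwarz in $\vartheta$, we find
\[
 \int_{T^2}\frac{d\mu}{(1+q)^2}
 =\frac1{2\pi}\int_0^{2\pi}\frac{d\vartheta}{(w-k\cos\vartheta)^{3/2}}
 \le\frac{\sqrt w}{w^2-k^2}\le\frac{\sqrt{1-\beta^2/2}}{1-\beta^2}.
\]

\emph{The complement of $S$.}
Let $\eps>0$ and $q_+=\max\{q,0\}$. The distribution of $q$ is symmetric
with variance $\beta^2/4$, so $\int q_+^2\,d\mu=\beta^2/8$. By
Cauchy--Schwarz, the mean of $q$ over $S^c$ is at most
$\beta/\sqrt{8\eps}$. Jensen's inequality yields
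\[
 \int_{S^c}\frac{d\mu}{(1+q)^2}
 \ge\frac\eps{\bigl(1+\beta/\sqrt{8\eps}\bigr)^2}.
\]
Subtracting this from the previous bound proves \eqref{eq:clifford}.
\end{proof}

\begin{proposition}[Large sets]\label{prop:large}
Let $b\le1$ and $\xi\in B^6$.
\begin{enumerate}
\item If $0\le\eps\le1/3$ and $\mu(S)\le1-\eps$, then
$I(\xi,S)\le(1-\frac35\eps)A$.
\item If $\mu(S)\le1/2$, then $I(\xi,S)\le\frac34A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarging $S$, we may assume that its measure equals the stated bound.

(1) The case $\eps=0$ is immediate from \eqref{eq:clifford}. Otherwise
put $t=\beta/\sqrt{8\eps}$. Then
\[
 \sqrt{1-\beta^2/2}\le1-\beta^2/4=1-2\eps t^2,\qquad
 (1+t)^2\le\tfrac43+4t^2,\qquad 1-\beta^2\ge1-\tfrac83t^2 .
\]
Inserting these in \eqref{eq:clifford}, in this order, gives
\[
 \frac{I(\xi,S)}A\le1-\eps\Bigl(2t^2+\frac{3-8t^2}{4+12t^2}\Bigr)
 =1-\eps\,\frac{3+24t^4}{4+12t^2}.
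\]
The last fraction exceeds $3/5$, since
$5(3+24t^4)-3(4+12t^2)=3(6t^2-1)^2+12t^4$.

(2) Put $u=1-\beta^2$. For $\eps=1/2$, the right side of
\eqref{eq:clifford} is
\[
 \sqrt{\frac{1+u}2}-\frac{2u}{(2+\beta)^2}.
\]
If $u\ge3/8$, then $\beta<4/5$ and $(2+\beta)^2<8$. The square root is at
most $\frac34+\frac u4$, and the subtracted term is at least $\frac u4$.
If $u\le3/8$, then
$\frac{1+u}2\le\frac9{16}+\frac u3\le(\frac34+\frac{2u}9)^2$, and the
subtracted term is at least $\frac{2u}9$.
\end{proof}

\section{Proof of the inequality for complementary pieces}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
By symmetry we may assume $\eps=\mu(S)\le1/2$. If $\eps\le1/3$,
Propositions~\ref{prop:small} and~\ref{prop:large}(1) give
\[
 I(\xi,S)+I(\zeta,S^c)<4\pi+A+\tfrac35\eps(\Aeq-A)
 \le4\pi+A+\tfrac15(\Aeq-A),
\]
which is the assertion. If $\eps\ge1/3$, then $\mu(S^c)\le2/3$, and the
two parts of Proposition~\ref{prop:large} give
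\[
 I(\xi,S)+I(\zeta,S^c)\le\tfrac34A+\tfrac45A
 \le A+\tfrac{11}{20}\Aeq<A+4\pi ,
\]
because $11\pi<34.6<20\sqrt3$. This suffices, as $A\le\Aeq$.
\end{proof}

\section{The remaining conformal moduli}\label{sec:exterior}

The next bound, and the cutoffs used to prove it, are due to
Kang~\cite[Theorem~1.2]{Kang26}, who treats all $k$. For $k=2$, the
intermediate value theorem and Lemma~\ref{lem:fold} can replace the nodal
domain theorem and the sharp inequality on the sphere used there.

\begin{proposition}[Kang]\label{prop:cut}
For every modulus, $\bar\lambda_2(g)\le16\pi+2\pi^2/b$.
\end{proposition}

\begin{proof}
Let $h_t=\max\{\cos(\theta_1-t),0\}$. The function
\[
 \frac{h_t}{\int h_t\,dA_g}-\frac{h_{t+\pi}}{\int h_{t+\pi}\,dA_g}
\]
is orthogonal to $1$, and it changes sign when $t$ is replaced by
$t+\pi$. So for some $t$ it is also orthogonal to $u_1$. Since
$h_th_{t+\pi}=0$, at least one of $Q(h_t)$ and $Q(h_{t+\pi})$ is then
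nonnegative. After translating the coordinates we may assume
$Q(h_0)\ge0$.

The function $\eta=\sqrt{1-h_0^2}$ equals $|\sin\theta_1|$ for
$|\theta_1|\le\pi/2$ and equals $1$ elsewhere. Its positivity set is the
cylinder $\Omega=\{0<y<2\pi b\}$. The map $e^{i(x+iy)}$, followed by
inverse stereographic projection, is a conformal embedding
$Y:\Omega\to S^2$ with bounded differential. For every $\xi\in B^3$,
\[
 \int_\Omega\chi_\xi(Y)^2|dY|^2=2\Area\bigl(M_\xi(Y(\Omega))\bigr)\le8\pi.
\]
As $\eta\le1$, Lemma~\ref{lem:fold} gives $-Q(\eta)\le16\pi$. Now
$h_0^2+\eta^2=1$, while $|dh_0|^2+|d\eta|^2$ equals $b^{-2}$ on a strip
of area $2\pi^2b$ and vanishes elsewhere. Therefore
\[
 \bar\lambda_2(g)=\frac{2\pi^2}b-Q(h_0)-Q(\eta)
 \le\frac{2\pi^2}b+16\pi.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The upper bound.}
If $b\le1$, then \eqref{eq:fold} and Theorem~\ref{thm:pieces} give
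$\bar\lambda_2(g)<C_*-\frac85(\Aeq-A)$. Using \eqref{eq:area}, $D\le2$
and $\frac45\Aeq>18$, we obtain
\begin{equation}\label{eq:near}
 \bar\lambda_2(g)<C_*-18\,|\tau-\teq|^2\qquad(b\le1).
\end{equation}
Since $16\pi+2\pi^2<70.1$ and $C_*>70.7$, Proposition~\ref{prop:cut}
gives
\begin{equation}\label{eq:far}
 \bar\lambda_2(g)<C_*-\tfrac12\qquad(b\ge1).
\end{equation}
These two inequalities prove (1).

\emph{Sharpness.}
We use the gluing result of Colbois and El Soufi
\cite[Theorem~B and its proof]{CE}. Given a closed surface
$(\Sigma,g_0)$, there are smooth metrics $g_j\in[g_0]$, forming a unit
round spherical bubble at one point, whose areas and eigenvalues converge
to those of the disjoint union $(\Sigma,g_0)\sqcup S^2$. Take for $g_0$
the flat equilateral metric of area $\Aeq$. Its first positive eigenvalue
is $2$, like that of $S^2$, so the spectrum of the union begins $0,0,2$.
Hence $\bar\lambda_2(g_j)\to2(\Aeq+4\pi)=C_*$. With (1), this proves (2).

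\emph{Uniform separation.}
Given $\mathcal V$, choose $\delta>0$ so that every class with
$|\tau-\teq|<\delta$ belongs to $\mathcal V$. By \eqref{eq:near} and
\eqref{eq:far},
\[
 \Lambda_2(T^2,\mathcal C)\le C_*-\min\{18\delta^2,\tfrac12\}
 \qquad(\mathcal C\notin\mathcal V).
\]
The same two inequalities show that $\Lambda_2(T^2,\mathcal C)<C_*$ when
$\tau\ne\teq$, and that the moduli of any maximizing sequence tend to
$\teq$. This proves (3).
\end{proof}

\end{document}
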